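# Darkflation revisited: when matter loops induce Starobinsky inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalak and Nakonieczny found that loops of nonminimally coupled scalars produce $R^2$ and $R^2\ln R$ terms of similar size, and concluded that such loops cannot generate Starobinsky inflation. We determine when this conclusion holds and construct two classes of theories in which it fails. We first derive a formula for the loop-induced fraction of the $R^2$ coefficient, valid to all orders in the matter couplings at large nonminimal coupling. It shows that weakly coupled light scalars cannot supply the whole coefficient below the Planck scale. A self-interacting $O(n)$ dark multiplet can. We solve this model at large $n$, with no bare $R^2$ term and a sub-Planckian cutoff, and exhibit parameters giving $0.967<n_s<0.973$ and $r\approx0.005$. For a class of asymptotically free dark sectors we obtain a necessary and sufficient condition for the coefficient to be fully induced and finite without a cutoff. We also derive the attainable bound $n(\xi-1/6)^2\le1/[6A_s(1-n_s)]$ for weakly coupled light scalars.

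*Keywords:* inflation; quantum field theory in curved spacetime; induced gravity

## 1. Introduction

Starobinsky inflation [1] requires a term $\alpha R^2$ with $\alpha\approx5\times10^8$. A scalar with nonminimal coupling $\xi$ contributes to $\alpha$ in proportion to $\bar\xi^2$, where $\bar\xi=\xi-1/6$. A dark scalar with large $\bar\xi$ might therefore be responsible for inflation without ever acquiring an expectation value. Any such proposal must match the measured spectrum. CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$, and adding DESI data moves the tilt to $0.9728\pm0.0029$ [2].

Loop generation of $\alpha$ was proposed in [3–5], and Netto et al. [4] suggested that strong coupling could help. Lalak and Nakonieczny [6] tested the idea with the Higgs doublet and a real dark singlet. They noted that during inflation the scalars have squared mass $\bar\xi R$. The induced $R^2$ term then comes with an $R^2\ln R$ term of comparable size, which spoils inflation. They concluded that $\alpha$ must be present at tree level, and estimated $\bar\xi\lesssim10^4$.

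Later work did not remove this obstacle. Ghilencea [7] obtained an induced Starobinsky action, but with the logarithm evaluated at a fixed small field value instead of $\bar\xi R$. Ema [8] and Ema, Mukaida and van de Vis [9] showed that loops produce a scalaron in Higgs inflation, where the scalar has a classical background. The renormalization group (RG) equations including scalaron loops were derived in [10, 11]. Salvio and Strumia [11] also proposed that $\alpha$ and $\bar\xi$ vanish at infinite energy. The effect of radiative corrections on an assumed tree-level $R^2$ term is studied in [12, 13].

Here we ask whether loops around $\langle\phi\rangle=0$ can supply all of $\alpha$ while keeping the logarithm as small as the data require. The answer is negative at weak coupling below the Planck scale, which extends [6] to all loop orders. It is positive if either restriction is dropped. Our tools are known: the auxiliary-field form of the action [10, 11], the large-$n$ expansion [14, 15], fixed flows [16], and the idea of a convergent induced gravitational coupling [17]. To our knowledge, the bounds and the two inflationary constructions below are new.

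Section 2 gives the action and states our approximations. Section 3 derives the effective action, the bounds and the two models. Section 4 summarizes the results and their limits.

## 2. Form of the action

We use signature $(-,+,+,+)$, so that $R>0$ during inflation, and write $M^2=1/8\pi G$. For $n$ real scalars $\phi$ in one multiplet,

$$
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12M^2R+\alpha R^2-\tfrac12\bar\xi R\phi^2-\tfrac14\lambda(\phi^2)^2+\mathcal L_c\Big]. \tag{1}
$$

The classically Weyl-invariant part $\mathcal L_c$ contains the scalar kinetic term, the coupling $-R\phi^2/12$, and any gauge fields and fermions. We take $\bar\xi\gg1$, which gives the scalars a positive squared mass during inflation, as in [6]. A TeV-scale mass is negligible there. That mass and the cosmological constant are tuned to their small values as usual.

Introduce an auxiliary field $\Phi=M^2+J$. The Lagrangian

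$$
\mathcal L=\tfrac12\Phi R+\mathcal L_c-\frac{(J+\bar\xi\phi^2)^2}{16\alpha}-\tfrac14\lambda(\phi^2)^2 \tag{2}
$$

gives $J=4\alpha R-\bar\xi\phi^2$ and reproduces (1). For $\alpha,\lambda>0$ its potential is non-negative. Expanded, the potential is $\Omega+\frac12m^2\phi^2+\frac14\bar\lambda(\phi^2)^2$, with

$$
\Omega=\frac{J^2}{16\alpha},\qquad m^2=\frac{\bar\xi J}{4\alpha},\qquad \bar\lambda=\lambda+\kappa,\qquad \kappa=\frac{\bar\xi^2}{4\alpha}. \tag{3}
$$

The term $\kappa$ is the quartic interaction due to scalaron exchange. It is not small when $\alpha$ is induced, so it must be kept inside loops.

Now rescale $\alpha\to\alpha/\varepsilon^2$ and $(\bar\xi,\Phi,M^2)\to(\bar\xi,\Phi,M^2)/\varepsilon$. All quantities in (3) are unchanged, while $\frac12\Phi R$ gains a factor $1/\varepsilon$. Thus $\varepsilon\sim1/\bar\xi$ counts the remaining loops of $\Phi$ and of the metric. We work at leading order in $\varepsilon$, where both are classical. As in [6], graviton loops are omitted and the matter theory is regularized with the Jordan-frame metric.

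At $\phi=0$ we have $m^2=\bar\xi R\simeq12\bar\xi H^2$. The scalars are therefore heavy during inflation and generate no isocurvature modes. Curvature and gradient corrections to their effective potential are of relative order $1/\bar\xi$.

## 3. Effective action during inflation

### 3.1. Scalaron potential and running of the $R^2$ coefficient

By Section 2, integrating out matter gives $\mathcal L_{\rm eff}=\frac12\Phi R-U(J)$. Here $U$ is the flat-space vacuum energy of an ordinary theory with the parameters (3):

$$
U=\Omega+\frac{n\,m^4}{64\pi^2}\Big(\ln\frac{m^2}{\mu^2}-\frac32\Big)+\text{higher loops}. \tag{4}
$$

Let a dot denote $d/dt$, with $t=\ln\mu^2$. The classical source $J$ is not renormalized. In a mass-independent scheme, dimensional analysis gives, to all orders,

$$
\dot\Omega=K m^4,\qquad K=\frac{n}{64\pi^2}(1+\dots), \tag{5}
$$

where $K$ depends only on $\bar\lambda$ and the gauge and Yukawa couplings. By (3), this is equivalent to $\dot\alpha=-K\bar\xi^2$. Define

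$$
b=-\frac{\dot\alpha}{\alpha}=\frac{Km^4}{\Omega}\simeq\frac{n\bar\xi^2}{64\pi^2\alpha},\qquad
\gamma=\frac12\frac{d}{dt}\ln(Km^4). \tag{6}
$$

The number $b$ is the magnitude of the $R^2\ln R$ coefficient divided by the $R^2$ coefficient. At one loop, $\gamma$ is the mass anomalous dimension $d\ln m^2/dt$. For several multiplets, $nm^4$ is replaced by $\operatorname{tr}m^4$.

As a check, take $n=4$ and insert the flat-space one-loop beta functions of $\Omega$, $m^2$ and $\bar\lambda$ into (3). Then $16\pi^2\,d/d\ln\mu$ acting on $\ln\alpha$, $\ln\bar\xi$ and $\lambda$ gives $-8\kappa$, $12\lambda+4\kappa$ and $24\lambda^2+24\lambda\kappa+8\kappa^2$. These are the large-$\bar\xi$ limits of the scalar terms in Eqs. (2.33), (2.32) and (2.30) of [10].

Let $\mu_*^2=m^2$ at horizon exit of the pivot mode, and let $\Lambda$ be any higher scale. Integrating (5) and using $\Omega\propto1/\alpha$ gives

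$$
\frac{\alpha(\mu_*)}{\alpha(\Lambda)}=1+I,\qquad
I=b_*\int_{t_*}^{t_\Lambda}dt\,\exp\Big(2\int_{t_*}^{t}\gamma\,dt'\Big). \tag{7}
$$

Loops between the two scales supply the fraction $I/(1+I)$ of the inflationary coefficient. **The coefficient is fully induced if and only if $I$ diverges.** In [6] the condition $\alpha=0$ is imposed at $\mu^2=\bar\xi R$ itself. This leaves no interval of scales over which a hierarchy could build up.

### 3.2. Slow roll and the bound on the nonminimal coupling

The potential $U$ is independent of $\mu$, and so is its slope

$$
\delta=\frac{d\ln U}{d\ln J}-2,\qquad \delta'=\frac{d\delta}{d\ln J}. \tag{8}
$$

By (4), $\delta$ equals $b$ at $\mu^2=m^2$, up to relative loop corrections.

In the Einstein frame the canonical field is $\chi=\sqrt{3/2}\,M\ln(\Phi/M^2)$, and its potential is $V=M^4U/\Phi^2$. Put $z=J/M^2$. Then

$$
u\equiv\frac{d\ln V}{d\ln\Phi}=\delta+\frac{2+\delta}{z}.
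$$

The slow-roll parameters are $\epsilon=u^2/3$ and $\eta=\frac23(u^2+du/d\ln\Phi)$. To first order in slow roll,

$$
r=\frac{16}{3}u^2,\qquad
1-n_s=\frac23u^2+\frac43(2+\delta)\frac{1+z}{z^2}-\frac43\frac{(1+z)^2}{z^2}\,\delta', \tag{9}
$$

$$
A_s=\frac{2V}{3\pi^2rM^4},\qquad
N_*=\frac32\int_{z_e}^{z_*}\frac{dz}{(1+z)u},\qquad u(z_e)=\sqrt3 . \tag{10}
$$

For constant $\delta$, partial fractions give

$$
N_*=\frac34\Big[\Big(1+\frac2\delta\Big)\ln(2+\delta+\delta z)-\ln(1+z)\Big]_{z_e}^{z_*}. \tag{11}
$$

For $N_*=55$, Eqs. (9) and (11) yield the following values.

| $\delta$ | 0 | 0.005 | 0.010 | 0.013 | 0.020 | 0.030 |
|---|---|---|---|---|---|---|
| $z_*$ | 78.1 | 86.3 | 95.7 | 102.0 | 118.8 | 149.0 |
| $n_s$ | 0.965 | 0.968 | 0.971 | 0.973 | 0.976 | 0.980 |
| $r$ | 0.0035 | 0.0042 | 0.0051 | 0.0057 | 0.0073 | 0.0102 |

This is the known upward shift of $n_s$ and $r$ due to a small logarithm [12]. The larger of the two $2\sigma$ upper limits from [2] is $n_s\le0.9786$. Together with $r<0.034$ and $N_*\ge50$, it requires a constant slope to obey $\delta<0.035$.

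The same formulas bound $\bar\xi$. At weak coupling and $z\gg1$ we have $V\simeq M^4/16\alpha$ and $u\simeq\delta+w$, where $w=\frac34(1-n_s)$. Equations (6), (9) and (10) then give

$$
n\bar\xi^2=\frac{\delta}{2A_s(\delta+w)^2}\le\frac{1}{6A_s(1-n_s)}. \tag{12}
$$

The last step uses $(\delta+w)^2\ge4\delta w$, so the bound is attained at $\delta=w$. Relative corrections are of order $1/N_*$, $\delta$ and the loop-counting parameters.

With $A_s=2.1\times10^{-9}$ [18] and $n_s\le0.9786$, we obtain $\sqrt n\,\bar\xi\lesssim6\times10^4$. For the five scalars of [6] this reads $\bar\xi\lesssim2.7\times10^4$. It replaces the order-of-magnitude estimate made there, and it holds whether or not $\alpha$ is induced.

### 3.3. Weakly coupled matter below the Planck scale

Suppose that $\gamma\le\gamma_0$ between $\mu_*$ and $\Lambda$, and put $T=\ln(\Lambda^2/\mu_*^2)$. Equation (7) gives

$$
I\le b_*\,\frac{e^{2\gamma_0T}-1}{2\gamma_0}, \tag{13}
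$$

with equality for constant $\gamma$. This holds at every loop order and for any gauge, Yukawa and portal interactions.

Take $\Lambda^2=\Phi_*$, the squared Planck mass of the inflationary background, which exceeds $M^2$. From (3) and (6),

$$
T\simeq\ln\frac{4\alpha}{\bar\xi}=\frac12\ln\frac{n\alpha}{4\pi^2b_*}.
$$

In the range of interest the right side of (13) increases with both $b_*$ and $\alpha$. For $n=5$, $\alpha\le10^9$ and $b_*\le0.035$, it is therefore largest at $b_*=0.035$, $T=11.0$. Two consequences follow:

- If $\gamma\le0.05$, then $I\le0.71$, and loops supply less than 42% of $\alpha$.
- Supplying 90% requires $\gamma>0.21$ somewhere below $\Lambda$. The dimension of $\phi^2$ must then be shifted by more than $0.42$.

The negative result of [6] thus survives at weak coupling below the Planck scale. To evade it, either $\gamma$ or $T$ must be large. We now realize each possibility.

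### 3.4. A self-interacting dark multiplet

Replace the singlet of [6] by an $O(n)$ vector $X$, and restore its self-coupling, which was set to zero there. The bare Lagrangian has **no $R^2$ term**:

$$
\mathcal L=\tfrac12M_0^2R-\rho_0-\tfrac12(\partial X)^2-\tfrac12\big[m_0^2+(\tfrac16+\xi_0)R\big]X^2-\tfrac14\lambda_0(X^2)^2 . \tag{14}
$$

We take $n$ large at fixed $c=n\lambda_0/16\pi^2$. Following [14], the last two terms are rewritten with an auxiliary field $\sigma$ as

$$
-\tfrac12\big(\sigma+\tfrac16R\big)X^2+\frac{(\sigma-m_0^2-\xi_0R)^2}{4\lambda_0}.
$$

The integral over $X$ is now Gaussian. The field $\sigma$ and the metric are $O(n)$ singlets, so their fluctuations enter only at relative order $1/n$. The solution below therefore holds for any $c$.

The first heat-kernel coefficient of $-\Box+R/6$ vanishes [19]. With a proper-time cutoff $\Lambda$, the determinant adds to the Lagrangian

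$$
\frac{n}{32\pi^2}\int_{1/\Lambda^2}^\infty\frac{d\tau}{\tau^3}e^{-\tau\sigma}
=\frac{n}{64\pi^2}\Big[\Lambda^4-2\Lambda^2\sigma+\sigma^2\big(\ell+\tfrac12\big)+O(\sigma^3/\Lambda^2)\Big], \tag{15}
$$

where

$$
\ell=\ln\frac{\Lambda^2}{\sigma}+1-\gamma_E .
$$

The omitted curvature and gradient terms are suppressed by $H^2/\sigma$. A different smooth proper-time cutoff changes only the power terms and the constant in $\ell$.

Completing the square absorbs the term linear in $\sigma$ into the vacuum energy and into

$$
M^2=M_0^2-\frac{n\xi_0\Lambda^2}{16\pi^2},\qquad m_r^2=m_0^2+c\Lambda^2 .
$$

We choose $m_r$ at the TeV scale and drop it. The effective Lagrangian is then the stationary value in $\sigma$ of

$$
f=\tfrac12M^2R+\frac{(\sigma-\xi_0R)^2}{4\lambda_0}+\frac{n\sigma^2}{64\pi^2}\big(\ell+\tfrac12\big). \tag{16}
$$

Without the last term, the stationary point is $\sigma=\xi_0R$ and only Einstein gravity remains. With it, we obtain the parametric solution

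$$
\xi_0R=\sigma(1+c\ell),\qquad
f(R)=\tfrac12M^2R+\frac{n\sigma^2}{64\pi^2}\big(c\ell^2+\ell+\tfrac12\big). \tag{17}
$$

For $c\ell\gg1$ the second term is

$$
\frac{\xi_0^2}{4\lambda_0}R^2\Big[1-\frac{1}{c\ell}+\dots\Big].
$$

The coefficient of $R^2$ saturates, and the logarithm moves into the denominator of a small correction. For the opposite sign of $\xi_0$, the same limiting coefficient arises from a classical condensate [7, 20]. Here $\langle X\rangle=0$ and the term is entirely quantum.

The Legendre transform is $J=2f'-M^2$ and $U=Rf'-f$. Since (16) is stationary in $\sigma$, only its explicit dependence on $R$ contributes to $f'$. Hence

$$
J=\frac{n\xi_0}{16\pi^2}\,\sigma\ell,\qquad
U=\frac{n\sigma^2}{64\pi^2}\big(c\ell^2+\ell-\tfrac12\big). \tag{18}
$$

Both $J$ and $R$ increase with $\sigma$ for $\ell>1$. Thus $f'>0$ and $f''>0$, and the scalaron is neither a ghost nor a tachyon. Using $dU/dJ=R/2$ and $d\ell/d\ln J=-\ell/(\ell-1)$, we find

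$$
\delta=\frac{1}{c\ell^2+\ell-\frac12},\qquad
\delta'=\frac{\ell\,(2c\ell+1)}{\ell-1}\,\delta^2 . \tag{19}
$$

At $c=0$, the condition $\delta<0.035$ needs $\ell>29$, which puts the cutoff far above the Planck scale. This is the obstacle found in [6]. The self-interaction changes the suppression from $1/\ell$ to $1/c\ell^2$.

As an example take $c=2$ and $\ell_*=8$, so that $\delta_*=0.00738$ and $\delta'_*=0.00205$. Because $\delta'>0$, we have $0<\delta\le\delta_*$ from horizon exit to the end of inflation. Raising $\delta$ lowers the integrand in (10) and raises $z_e$. Hence $z_*$ lies between the constant-slope values (11) for $\delta=0$ and $\delta=\delta_*$. For $N_*=55$ this gives $78.0<z_*<90.7$, and (9) yields

$$
0.967<n_s<0.973,\qquad 0.0046<r<0.0059 . \tag{20}
$$

This interval is within $2\sigma$ of both determinations of $n_s$ in [2].

The amplitude fixes the remaining parameters. Equations (10) and (18) give

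$$
\sigma_*=\pi^2(1+z_*)\sqrt{96\,\delta_*rA_s/n}\;M^2\approx2.3\times10^{-3}M^2/\sqrt n,
$$

and therefore

$$
\Lambda\approx2.1\,n^{-1/4}M,\qquad \xi_0\approx7\times10^5/\sqrt n . \tag{21}
$$

For $n=100$ these are $\Lambda\approx0.7M$ and $\xi_0\approx7\times10^4$, with $\lambda_0\approx3.2$. The expansion parameter in (15) is $\sigma_*/\Lambda^2\approx5\times10^{-4}$. Newton's constant is tuned, since $M_0^2\approx2\times10^4M^2$.

A stable TeV-scale multiplet thus induces viable inflation using only sub-Planckian modes. There is no conflict with Section 3.3. At fixed $J$, Eq. (18) gives a running mass proportional to $1/\ell$, so $\gamma\simeq1/\ell$ becomes of order one near the cutoff.

### 3.5. An asymptotically free dark sector

The second construction is weakly coupled and needs no cutoff. Let $\phi$ be charged under a simple gauge group, with Casimir $C$, a single quartic invariant and no Yukawa couplings. Write $a=g^2/16\pi^2$ and $h=\bar\lambda/16\pi^2$. The standard one-loop equations [16, 21] are

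$$
\dot a=-\beta_0a^2,\qquad
\dot h=(n+8)h^2-6Cah+\tfrac12Da^2,\qquad
\gamma=(n+2)h-3Ca, \tag{22}
$$

with $\beta_0>0$ and a group factor $D>0$. The first equation gives $a=1/\beta_0L$, where $L=t-t_0$. The ratio $x=h/a$ obeys

$$
\dot x=a\big[(n+8)x^2-Bx+\tfrac12D\big],\qquad B=6C-\beta_0 .
$$

Asymptotic freedom with $\bar\lambda>0$ requires positive real roots,

$$
x_\pm=\frac{B\pm Q}{2(n+8)},\qquad Q=\sqrt{B^2-2(n+8)D}<B .
$$

Trajectories with $x>x_+$ have a Landau pole, and those with $x<x_+$ tend to $x_-$ in the ultraviolet. The remaining trajectory is $x=x_+$. It is infrared attractive, so any fixed bare value $x>x_-$ leads to it as the cutoff is removed.

On the two fixed flows, (22) gives $m^4\propto L^{s_\pm-1}$, with

$$
s_\pm=\frac{2(n+2)x_\pm-B}{\beta_0}=\frac{\pm(n+2)Q-6B}{(n+8)\beta_0}. \tag{23}
$$

Since $s_-<0$, the integral $I$ converges on every trajectory tending to $x_-$. On $x=x_+$ it diverges exactly when $s_+\ge0$. We conclude that **an asymptotically free theory in this class induces all of $\alpha$ if and only if**

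$$
x=x_+\qquad\text{and}\qquad(n+2)\,Q\ge6B . \tag{24}
$$

Because $Q<B$, this requires $n>4$.

Higher loops do not change the criterion. With $\tau=-\ln a$, the flow at any finite loop order is

$$
\frac{da}{d\tau}=-a,\qquad
\frac{dx}{d\tau}=\frac{(n+8)x^2-Bx+D/2}{\beta_0}+O(a).
$$

For $Q>0$ the point $(0,x_+)$ is a saddle with eigenvalues $-1$ and $Q/\beta_0$. By the stable manifold theorem, a unique trajectory $x=x_++O(a)$ reaches it. Along this trajectory $d\Omega/d\tau\propto a^{-s_+}[1+O(a)]$, so the condition for divergence is the same. Trajectories tending to $x_-$ likewise retain the exponent $s_-$.

Now let $s=s_+>0$. Integrating (5) gives $\Omega\propto L^s-\omega$, where the constant $\omega$ fixes the split of $\bar\lambda$ into $\lambda+\kappa$. For $\omega=0$ all ratios of quartic and gauge couplings are constant. Then $\alpha\propto L^{-s}$ and $\bar\xi^2\propto L^{-s-1}$, and

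$$
\alpha(\mu)=\frac{n}{64\pi^2}\int_t^\infty\bar\xi^2\,dt'=\frac{n\bar\xi^2}{64\pi^2}\,\frac Ls,\qquad
b=\frac{(n+2)Q-6B}{n+8}\,\frac{g^2}{16\pi^2}. \tag{25}
$$

The induced coefficient is finite. It exceeds the coefficient of the logarithm by a factor of order $1/g^2$, so weak coupling itself produces the hierarchy that was missing in [6].

The potential (2) is stable, because

$$
\frac{\lambda}{g^2}=x_+-\frac{s\beta_0}{n}=\frac{(n+12)B-(n+4)Q}{2n(n+8)}>0 .
$$

Choosing $\omega<0$ lowers $b$ and raises $\lambda$, and $\alpha$ remains fully induced.

The vanishing of $\bar\xi$ in the ultraviolet is the asymptotic conformal invariance of [22]. The selection of one fixed flow by a vanishing bare coupling has an analogue in the gauged Nambu–Jona-Lasinio model [23].

Condition (24) can be met. Take $SU(N_c)$ with one fundamental scalar and $n_f$ fundamental Dirac fermions. For $N_c\ge4$ the centre symmetry forbids Yukawa couplings. The group factors are

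$$
n=2N_c,\quad C=\frac{N_c^2-1}{2N_c},\quad
D=\frac{3(N_c-1)(N_c^2+2N_c-2)}{4N_c^2},\quad
\beta_0=\frac{22N_c-4n_f-1}{6}.
$$

The smallest solution is $N_c=5$, $n_f=27$, for which $B=14.23$ and $Q=7.75$.

A larger group keeps higher loops under control at observable values of $b$. For $N_c=20$ and $n_f=95$,

$$
\beta_0=\tfrac{59}{6},\quad B=50.02,\quad Q=31.68,\quad s=2.18,\quad b=21.5\,a .
$$

Choosing $g(\mu_*)=0.31$ gives $b=0.013$. The slope is nearly constant, since $\delta'\simeq-b^2/s$. From Section 3.2, at $N_*=55$,

$$
n_s\simeq0.973,\qquad r\simeq0.0057,\qquad \bar\xi\simeq8.5\times10^3,\qquad \alpha\simeq3.5\times10^8 . \tag{26}
$$

At this coupling the two-loop term in $\dot a$ is about 23% of the one-loop term. Corrections of this size shift the value of the free parameter $g$ needed for a given $b$.

The large-$\bar\xi$ approximation is self-consistent. By the scale at which $\bar\xi$ has fallen to 100, $\alpha$ has fallen by a factor above 400. More than 99% of $\alpha$ therefore comes from scales where the approximation applies.

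Most of these scales are above $M$, as Section 3.3 requires. This construction thus assumes that spin-2 loops remain negligible there, which is automatic for a classical metric. In quadratic gravity with Weyl coupling $f_2^2\lesssim10^{-7}$, Eq. (3) of [11] puts their contribution to $\dot\alpha$ below $10^{-4}$ of the matter term. That theory, however, contains a spin-2 ghost.

## 4. Summary

We have examined whether loops of a nonminimally coupled scalar with vanishing expectation value can generate Starobinsky inflation. At large $\bar\xi$ the problem reduces to the running of a flat-space vacuum energy, and the induced fraction of $\alpha$ is given by (7).

For light scalars that stay weakly coupled up to the Planck scale, the bound (13) confirms the negative result of [6] and extends it to all orders. Equation (12) gives the largest nonminimal coupling that such scalars can have.

The negative result does not hold in general. A self-interacting $O(n)$ multiplet with no bare $R^2$ term induces the action (17) from sub-Planckian modes, and its spectrum (20) agrees with current data. An asymptotically free sector obeying (24) induces the finite coefficient (25) without a cutoff, and its gauge coupling sets the shift of $n_s$. Both examples predict $r$ between about $0.0046$ and $0.006$, above the Starobinsky value $0.0035$.

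Both constructions use a multiplet instead of a single real scalar. The first is solved at leading order in $1/n$, and we have not computed the corrections. The second needs negligible spin-2 loops above the Planck scale. We treated the Standard Model as a spectator and took $N_*$ as an input, so reheating and the dark matter abundance remain to be calculated.
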